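# A short proof of Solynin's continuous symmetrization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solynin constructed a continuous path of rearrangements from the identity to the $(k,n)$-Steiner symmetrization, along which the classical integral functionals are monotone. We give a short proof of this theorem for his own path, in all dimensions, with no regularity assumptions on the sets. Two elementary estimates replace the long case analyses of the original proof. They also show that the sets move continuously from both sides, uniformly over all open or compact subsets of a ball.

## 1. The theorem

We write $|A|$ for Lebesgue measure in the appropriate dimension, $B_r$ for the open centered ball (empty if $r\le0$), and $K_r=K+\overline{B_r}$. The Hausdorff distance between nonempty sets is
$$d(A,B)=\sup_x|\operatorname{dist}(x,A)-\operatorname{dist}(x,B)|.$$
A *Young function* is a convex function $J:[0,\infty)\to[0,\infty)$ with $J(0)=0$.

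Fix a subspace $V\subset\mathbb R^n$ of dimension $k\ge1$. The *slices* of a set are its intersections with the planes $\xi+V$, $\xi\perp V$, regarded as subsets of $V$. The Steiner symmetrization $S_V$ replaces each nonempty slice by the centered ball of the same measure. The ball is open for open sets and closed for compact sets.

### The construction of [So]

**Sweeps.** For $A\subset\mathbb R$ put $m(z)=|A\cap(-\infty,z)|$. For $a\in\mathbb R$ define $p_a\le a\le q_a$ by
$$q_a-\tfrac12m(q_a)=a,\qquad p_a=2a-q_a=q_a-m(q_a).$$
The *sweep* of $A$ is
$$\Sigma_aA=I\cup\bigl(A\cap[a,\infty)\bigr),$$
where $I=(p_a,q_a)$ for open $A$ and $I=[p_a,q_a]$ for compact $A$. In the degenerate cases we take $I=\emptyset$ if $A$ misses $(-\infty,a]$, and $I=\mathbb R$ if $m\equiv\infty$. Thus the part of $A$ to the left of $q_a$ is packed into an interval centered at $a$.

In $\mathbb R^n$, the sweep in a unit direction $e$ acts in this way on every line parallel to $e$, with coordinate $z=x\cdot e$. For general sets of finite measure, all definitions are understood up to null sets.

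**The path for $k=1$.** Let $V=\mathbb Re$ and fix an increasing homeomorphism $a:[0,1]\to[-\infty,\infty]$. Put $T^0=\mathrm{id}$, $T^1=S_V$, and
$$T^tA=\Sigma_{a(t)}A-a(t)_+\,e\qquad(0<t<1).$$

**The path for $k\ge2$.** Choose unit vectors $v_1,v_2\in V$ whose angle is an irrational multiple of $\pi$. Let $V_i=V\cap v_i^\perp$ and $S_i=S_{V_i}$, and let $T_i^\tau$ be a path already constructed for $V_i$. Define
$$Z_0=\mathrm{id},\quad Z_1=S_1,\quad Z_2=S_2S_1,\quad Z_3=S_1S_2S_1,\ \dots,\qquad t_j=\frac j{j+1}.$$
If $Z_{j+1}=S_iZ_j$, put $T^t=T_i^\tau Z_j$ on $[t_j,t_{j+1}]$, with $\tau$ running linearly from $0$ to $1$. Finally, put $T^1=S_V$.

**Functions.** Let $\mathcal S$ consist of the measurable $u\ge0$ with $|\{u>c\}|<\infty$ for all $c>\inf u$. A set map $U$ acts on $\mathcal S$ by
$$Uu(x)=\sup\{c>\inf u:\ x\in U\{u>c\}\},$$
where the empty supremum is $\inf u$. Write $A^t=T^tA$ and $u^t=T^tu$.

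**Theorem 1.** *Every path constructed above has the following properties.*

**(a)** *Each $T^t$ preserves inclusion, measure, openness and compactness. It commutes with increasing unions of open sets and with decreasing intersections of compact sets. It is smoothing: $(K^t)_r\subset(K_r)^t$ for compact $K$. The same holds within each slice.*

**(b)** *As $s\to t$, we have $d(A^s,A^t)\to0$, uniformly over nonempty open or compact $A\subset B_R$. For every nonempty bounded open $\Omega$,*
$$d(\partial\Omega^s,\partial\Omega^t)\to0\qquad\text{as }s\uparrow t.$$
*The map $t\mapsto u^t$ is continuous in $L^p$ if $u\in L^p_+$, $1\le p<\infty$. It is continuous in the uniform norm if $u\ge0$ is continuous and tends to zero at infinity.*

**(c)** *Given $R,\varepsilon>0$, there is $t_*<1$ with the following property. For $t\ge t_*$ and every open or compact $A\subset B_R$, each slice of $A^t$ lies between $B_{r-\varepsilon}$ and $B_{r+\varepsilon}$, where $r\ge 0$ is the radius of a ball with the measure of that slice.*

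**(d)** *Let $u,v\in\mathcal S$ and let $J$ be a Young function. The following quantities are nonincreasing in $t$.*

1. *$\iint J(|u^t(x)-v^t(y)|)\,w(x-y)\,dx\,dy$, for measurable $w\ge0$ that is radial and nonincreasing on each slice.*
2. *$\|\nabla_Yu^t\|_p$ and $\int J(|\nabla_Yu^t|)$, for $u\in W^{1,p}$, $1\le p\le\infty$. In particular $u^t\in W^{1,p}$. Here $\nabla_Y$ is the gradient along a subspace $Y$ with $Y\supset V$ or $Y\perp V$.*
3. *The total variation of $u^t$, for $u\in BV\cap L^1_+$, and hence the perimeter of $A^t$ for $|A|<\infty$.*
4. *The modulus of continuity of $u^t$, for continuous $u$.*

This contains the main result of [So], namely Theorems 9.1 and 9.2, together with Lemmas 10.1–10.2 and Theorems 10.1–10.6. Taking $t=t_j$ in (b) and (c) gives its Theorem 3.1. Section 6 treats the applications to elliptic and parabolic equations.

### Earlier work and what is new

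The problem goes back to Pólya and Szegő [PS, Note B]. Solynin introduced the sweep in 1990 and proved the general theorem in [So]. Brock [Br] found a different path for $k=1$.

Several ingredients have other treatments. Convergence of $Z_jK$ for a fixed compact set is due to Sarvas [Sa]; see [BBGV, BGG] for later results. Bianchi, Gardner, Gronchi and Kiderlen proved the Pólya–Szegő inequality for all smoothing rearrangements [BGGK1]. They also showed that a sweep is a limit of products of polarizations chosen independently of the function [BGGK2]. These results do not give convergence of the boundaries of arbitrary open sets. That is the longest part of the proof in [So], and I know of no other proof of it.

The simplification has two sources.

* **Lemma 3.** Two nearby sweeps differ only inside one interval, which both nearly fill. This replaces the case analysis of [So, §5].
* **Lemma 6.** After two symmetrizations, every set is trapped between one of finitely many pairs of sets of almost equal measure. Convergence for individual sets is therefore automatically uniform. This replaces the appendix [So, §12] and the endpoint analysis in the proof of its Theorem 9.2.

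One-sided estimates of these kinds occur in [So, Lemma 5.2 and §12]. The two-sided uniform statements in (b) and (c) strengthen the theorems there.

Lemmas 4 and 5 are known results, and we prove them in full. No result of [So] is used. Apart from standard real analysis, Theorem 1 needs only three elementary facts about a single polarization, stated below.

## 2. Elementary properties

Let $\mathcal G$ be the semigroup generated by translations along $V$, sweeps in directions $e\in V$, and the maps $S_W$ with $W\subset V$. Its elements preserve the measure and the nonemptiness of each slice.

If $b<a$, then $\Sigma_bA$ and $A$ have the same points and the same function $m$ to the right of $q_b$. Hence $\Sigma_a\Sigma_b=\Sigma_a$. Also $S_VU=S_V$ for $U\in\mathcal G$. Induction on $k$ gives
$$T^t=UT^s\quad\text{for some }U\in\mathcal G,\qquad 0\le s<t\le1.\tag{1}$$

Each $T^t$ fixes the centered open balls in every slice. This is immediate for $k=1$. It follows in general because the $V_i$-slices of a centered ball are centered balls.

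**Lemma 2.** *Every $U\in\mathcal G$ has the properties in Theorem 1(a), except possibly smoothing. It also preserves inclusions between an open and a compact set. If $u\ge0$ is continuous with compact support, then so is $Uu$, and*
$$\{Uu>c\}=U\{u>c\}\quad(c\ge0),\qquad\{Uu\ge c\}=U\{u\ge c\}\quad(c>0).\tag{2}$$

*Proof.* For the statements about sets, it suffices to treat $S_W$ and $\Sigma_a$. For open $\Omega$ and compact $K$, both have the form
$$U\Omega=(\Omega\cap\operatorname{int}D)\cup\{x:|\Omega\cap F_x|>c_x\},$$
$$UK=(K\cap D)\cup\{x:K\cap F_x\ne\emptyset,\ |K\cap F_x|\ge c_x\}.$$
For $S_W$, take $D=\emptyset$, $F_x=x+W$ and $c_x=|F_x\cap B_{|x|}|$. For $\Sigma_a$ and $x=\xi+ze$ with $\xi\perp e$, take
$$D=\{z\ge a\},\qquad F_x=\xi+(-\infty,a+|z-a|]\,e,\qquad c_x=2|z-a|.$$

In both cases $c_x$ is continuous and $F_x$ is a continuously moving translate of a fixed closed set. By Fatou's lemma, $|\Omega\cap F_x|$ is lower semicontinuous and $|K\cap F_x|$ is upper semicontinuous. The condition $K\cap F_x\neq\emptyset$ is closed. Thus $U\Omega$ is open and $UK$ is compact.

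The claims about monotone sequences follow from continuity of measure and the finite intersection property. Preservation of inclusions is clear except when $K\subset\Omega$. In that case, if $K$ meets $F_x$, then $(\Omega\setminus K)\cap F_x$ is nonempty and relatively open, so $|\Omega\cap F_x|>|K\cap F_x|$.

Finally,
$$\{Uu>c\}=\bigcup_{c'>c}U\{u>c'\},\qquad\{Uu\ge c\}=\bigcap_{0<c'<c}U\{u>c'\}=\bigcap_{0<c'<c}U\{u\ge c'\}.$$
This proves (2), which implies that $Uu$ is continuous with compact support. ∎

### Limits of rearrangements

A *rearrangement* is an inclusion- and measure-preserving map on sets of finite measure, modulo null sets. It satisfies
$$|UA\setminus UB|\le|UA|-|U(A\cap B)|=|A\setminus B|.$$
It is therefore a contraction for the metric $|A\triangle B|$ and, by the layer-cake formula, on $L^1_+$.

Write $U_j\to U$ if $|U_jA\triangle UA|\to0$ for every $A$ of finite measure. For contractions of a separable metric space, this convergence is metrizable and composition is continuous. By density, it suffices to check $U_ju\to Uu$ in $L^1$ for $u$ in
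$$\mathcal L=\{\text{nonnegative Lipschitz functions with compact support}\}.$$

Conversely, let $U_j\to U$ and $u\in\mathcal S$. A diagonal argument over rational levels gives $U_ju\to Uu$ almost everywhere along a subsequence. If $u\in L^p_+$ with $p<\infty$, all these functions have the same norm, so $U_ju\to Uu$ in $L^p$.

### Polarization

The polarization $P$ toward a half-space $H$ replaces the values of $u$ at $x\in H$ and at its mirror image $\bar x$ by their maximum and minimum, respectively. We only use half-spaces whose normal lies in $V$. The following two-point facts are standard [BS, Lemmas 5.1, 5.3 and 8.1].

* **(P1)** $P$ does not increase Lipschitz constants.
* **(P2)** $P$ preserves $W^{1,p}$, and $|\nabla_YPu|$ is equimeasurable with $|\nabla_Yu|$ for $Y$ as in Theorem 1.
* **(P3)** Applying $P$ to both $u$ and $v$ does not increase the double integral in Theorem 1(d).

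Let $\mathcal P$ be the closure of the semigroup generated by these polarizations and the translations along $V$. It is a closed semigroup. By (P1) and almost everywhere convergence, elements of $\mathcal G\cap\mathcal P$ do not increase Lipschitz constants on $\mathcal L$.

## 3. The sweep

**Lemma 3.** *Let $A\subset\mathbb R$ be nonempty, bounded, and open or compact. Let $\delta=a-b>0$. Then*
$$d(\Sigma_bA,\Sigma_aA)\le\delta,\qquad|\Sigma_bA\triangle\Sigma_aA|\le2\delta.$$
*If $A$ is open, every point outside $\Sigma_aA$ is at distance at most $\delta$ from the complement of $\Sigma_bA$.*

*Proof.* The function $z-m(z)/2$ has slopes between $1/2$ and $1$. Hence
$$\delta\le q_a-q_b\le2\delta,\qquad0\le p_a-p_b\le\delta.$$
Both sweeps are empty to the left of $X=[p_b,q_a]$ and equal $A$ to its right. So they have the same measure in $X$, namely $q_a-p_a\ge|X|-\delta$. This proves the measure estimate.

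If $A$ misses $(-\infty,a]$, both sweeps equal $A$. Otherwise both meet $X$. Indeed, $\Sigma_aA$ contains $a$, while $\Sigma_bA$ contains either $b$ or a point of $A\cap(b,a]$. A nonempty subset of $X$ that omits measure at most $\delta$ is within distance $\delta$ of every point of $X$. This proves the Hausdorff estimate.

Now let $A$ be open and $z\notin\Sigma_aA$. If $z\ge q_a$, then $z\notin\Sigma_bA$. Otherwise $z\le p_a$, so $z$ is within distance $\delta$ of $(-\infty,p_b)$, which misses $\Sigma_bA$. ∎

The next result is due to [BGGK2], refining [So, §7].

**Lemma 4.** *Every sweep in a direction $e\in V$ belongs to $\mathcal P$.*

*Proof.* We may take $a=0$. Let $P_b$ be the polarization toward $\{z>b\}$. Put
$$\delta=2^{-j},\qquad Q_j=P_0P_{-\delta/2}P_{-\delta}\cdots P_{-j}.$$
First let $A\subset(-j,\infty)$ be a finite union of cells of the grid $\delta\mathbb Z$. We ignore null sets. For $z\in\delta\mathbb Z$, put $c(z)=z-m(z)/2$ and
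$$A[z]=\Sigma_{c(z)}A=(z-m(z),z)\cup\bigl(A\cap(z,\infty)\bigr).$$
Then
$$P_bA[z]=A[z]\quad(b\le c(z)),\qquad P_{c(z)+\delta/2}A[z]=A[z+\delta].$$
The first identity holds because the packed interval has center $c(z)\ge b$. For the second, the reflection preserves $(z-m(z),z+\delta)$. The set $A[z]$ is empty to the left of this interval and fills it, except possibly for the last cell. If that cell is full, nothing moves. If it is empty, the gap moves to the first cell.

We have $A=A[-j]$, $c(-j)=-j$, and $c(z+\delta)-c(z)\in\{\delta/2,\delta\}$. By induction, after the factor $P_b$ the set is some $A[z]$ with $c(z)\in\{b,b+\delta/2\}$. Lemma 3 now gives $|Q_jA\triangle\Sigma_0A|\le\delta$.

Apply this on each line to a finite union of dyadic cubes with one axis along $e$. Such unions are dense, so $Q_j\to\Sigma_0$. ∎

## 4. Alternating symmetrizations

The next proof is the usual compactness argument with a strictly monotone moment; compare [BT, BBGV].

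**Lemma 5.** *We have $\mathcal G\subset\mathcal P$. If $k\ge2$, then $Z_{2j}u\to S_Vu$ uniformly for every $u\in\mathcal L$.*

*Proof.* We use induction on $k$. By Lemma 4, the inclusion reduces to $S_V\in\mathcal P$. For $k=1$, we have $S_VA=\Sigma_aA-ae$ for bounded $A$ and large $a$, which suffices.

Let $k\ge2$, so that $S_1,S_2\in\mathcal P$. The functions $Z_ju$ are uniformly Lipschitz and supported in a fixed ball. By Arzelà–Ascoli, it suffices to show that every uniform subsequential limit $w$ of $Z_{2j}u$ equals $S_Vu$.

Put $M(u)=\int|x|^2u(x)\,dx$. Among sets of a given measure, the centered ball is the only minimizer of the second moment, up to null sets. Applying this to slices of level sets gives $M(S_iu)\le M(u)$, with equality only if $S_iu=u$. Thus $M(Z_ju)$ converges, and $L^1$ continuity gives $M(S_2S_1w)=M(w)$. Hence $w=S_1w=S_2w$.

So $w$ is invariant under the orthogonal groups $O(V_1)$ and $O(V_2)$. These contain the reflections of the plane $\Pi=\operatorname{span}(v_1,v_2)$ in $\mathbb Rv_1$ and $\mathbb Rv_2$. Their product is an irrational rotation, so $w$ is invariant under all rotations of $\Pi$. Every point of $V$ can be moved into $\Pi$ by $O(V_1)$. Therefore $w$ is radial on each slice, and it is radially nonincreasing because $w=S_1w$.

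Hence $w=S_Vw=\lim S_VZ_{2j}u=S_Vu$. In particular $Z_{2j}\to S_V$, so $S_V\in\mathcal P$. ∎

We now make the convergence uniform in the set. The regularizing effect used here is related to the theorem of Burchard and Chambers [BC] that Steiner symmetrizations in $n$ independent directions produce finite perimeter. Write $r(A)$ for the radius of a ball with measure $|A|$.

**Lemma 6.** *Let $k\ge2$ and $R,\varepsilon>0$. There is $j$ such that every open or compact $A\subset B_R\subset V$ satisfies*
$$B_{r(A)-2\varepsilon}\subset Z_{2j+2}A\subset B_{r(A)+2\varepsilon}.$$

*Proof.* We work in $V$. For a fixed bounded open set $G$ and a fixed nonempty compact set $F$, we have
$$B_{r(G)-\varepsilon}\subset Z_{2j}G,\qquad Z_{2j}F\subset B_{r(F)+\varepsilon}\qquad\text{for all large }j.\tag{3}$$
To see this, apply Lemma 5 and (2) to $\operatorname{dist}(\cdot,G^c)$ and $(1-\operatorname{dist}(\cdot,F))_+$. The symmetrization of the first function has a positive lower bound on $B_{r(G)-\varepsilon}$. That of the second has supremum less than $1$ outside $B_{r(F)+\varepsilon}$.

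Now let $A\subset B_R$ and $D=S_1A$. The set $Z_2A=S_2D$ is a body of revolution about $\mathbb Rv_2$. Its cross-section at height $h$ has measure
$$\mu(h)=|D\cap\{y\cdot v_2=h\}|.$$
Choose $e\in V_1$ with $e\cdot v_2=1$. Then
$$\mu(h)=\int_{V_2}\mathbf 1_D(y+he)\,dy.$$
Since $e\in V_1$, every line parallel to $e$ meets $D$ in an interval, possibly empty. So each integrand has variation at most $2$ as a function of $h$. It vanishes unless $|y|\le R(1+|e|)$. Thus $\mu$ and its total variation are bounded by a constant $C$ *independent of $A$*.

Divide $[-R,R]$ into $N$ intervals of length $\delta=2R/N$. On each closed interval, round $\inf\mu$ down and $\sup\mu$ up to multiples of $\delta$. Let $G$ be the union of the open coaxial cylinders whose cross-sections have the lower measures. Let $F$ be the union of the closed cylinders with the upper measures, where a cylinder of radius zero is a segment. Then
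$$G\subset Z_2A\subset F,\qquad|F|-|G|\le\delta(C+2N\delta)=\delta(C+4R).$$

Fix $N$, independently of $A$, so large that this forces $r(F)-r(G)\le\varepsilon$. Only finitely many pairs $(G,F)$ can occur, so a single $j$ satisfies (3) for all of them. The lemma follows from
$$Z_{2j}G\subset Z_{2j+2}A\subset Z_{2j}F,\qquad r(G)\le r(A)\le r(F).\qquad∎$$

## 5. Proof of Theorem 1

**(a)** By (1) and Lemma 2, only smoothing remains. Let $U\in\mathcal G$ and $u=(r+1-\operatorname{dist}(\cdot,K))_+$. By Lemma 5, $Uu$ is $1$-Lipschitz. It equals $r+1$ on $UK$, so
$$(UK)_r\subset\{Uu\ge1\}=U(K_r).\tag{4}$$
The statement within a slice is the case $n=k$.

**(c)** For $k=1$, we have $A^t=S_VA$ as soon as $a(t)\ge R$. For $k\ge2$, apply Lemma 6 with $\varepsilon/2$ to each slice, and take $t_*=t_{2j+2}$. The later steps of the path preserve inclusions and fix centered balls, so the inclusions persist.

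**(b)** We first prove, by induction on $k$, that
$$\sup_{A\subset B_R}d(A^s,A^t)\to0\quad(s\to t),\qquad\sup_{x\notin\Omega^t}\operatorname{dist}\bigl(x,(\Omega^s)^c\bigr)\to0\quad(s\uparrow t).\tag{5}$$
Here $A$ is nonempty and open or compact, and $\Omega\subset B_R$ is open.

For $k=1$, Lemma 3 bounds both quantities by $2|a(t)-a(s)|$, allowing for the translation. Near the endpoints, where $a\le-R$ or $a\ge R$, the path is constant.

For $k\ge2$ and $t<1$, a small one-sided neighborhood of $t$ lies in a single interval $[t_j,t_{j+1}]$. Apply the induction hypothesis to $Z_jA$ and $Z_j\Omega$, which lie in $B_R$.

For $t=1$ and $s\ge t_*$, part (c) bounds the two quantities by $3\varepsilon$ and $\varepsilon$, slice by slice. Here we use that corresponding slices are either both empty or both nonempty. This proves (5).

Next let $u\in\mathcal L$ have Lipschitz constant $L$ and support in $B_R$. Let $\eta$ be the first supremum in (5). If $u^s(x)>c\ge0$, then $x$ is within distance $\eta$ of $\{u^t>c\}$, so $u^t(x)\ge c-L\eta$. By symmetry,
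$$\|u^s-u^t\|_\infty\le L\eta\to0.\tag{6}$$
Hence $T^s\to T^t$, which gives continuity in $L^p$. Since $u\le v+\varepsilon$ implies $u^t\le v^t+\varepsilon$, continuity in the uniform norm extends to the uniform closure of $\mathcal L$.

Finally take $u=\operatorname{dist}(\cdot,\Omega^c)$, so that $\Omega^s=\{u^s>0\}$. By (6), the compact set $\{x:\operatorname{dist}(x,(\Omega^t)^c)\ge\varepsilon\}$ lies in $\Omega^s$ for $s$ near $t$. Together with (5), this gives $d((\Omega^s)^c,(\Omega^t)^c)\to0$ as $s\uparrow t$. We also know that $d(\Omega^s,\Omega^t)\to0$. Convergence of the boundaries now follows from the identity
$$\operatorname{dist}(x,\partial E)=\max\{\operatorname{dist}(x,E),\operatorname{dist}(x,E^c)\}.$$

**(d)** By (1), it suffices to show that no $U\in\mathcal G$ increases these quantities. By Lemma 5 there are products $Q_j$ of polarizations and translations with $Q_ju\to Uu$ and $Q_jv\to Uv$ almost everywhere.

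1. Use (P3) and Fatou's lemma.

2. By (P2), $Q_ju$ and $|\nabla Q_ju|$ are equimeasurable with $u$ and $|\nabla u|$. They are therefore uniformly integrable on bounded sets. By the theorems of Vitali and Dunford–Pettis, $Q_ju\to Uu$ in $L^1_{\rm loc}$ and $\nabla Q_ju\rightharpoonup\nabla Uu$ weakly in $L^1_{\rm loc}$. The functionals in question are constant along the sequence and weakly lower semicontinuous.

3. The mollifications of $u$ satisfy $u_\varepsilon\to u$ in $L^1$ and $\|\nabla u_\varepsilon\|_1\le|Du|(\mathbb R^n)$. Also $Uu_\varepsilon\to Uu$ in $L^1$. Apply item 2 and lower semicontinuity of the total variation.

4. We use only that the sets $\{u>c\}$ are open, a property preserved along the path. Let $\omega=\sup_{|x-y|<\delta}|u(x)-u(y)|$ be finite. Suppose $r=|x-y|<\delta$ and $Uu(x)>c>\inf u+\omega$. By Lemma 2, $x\in UK$ for some compact $K\subset\{u>c\}$. By (4), $y\in U(K_r)\subset U\{u>c-\omega\}$. It follows that $Uu(y)\ge Uu(x)-\omega$. ∎

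## 6. Application: comparison theorems

For $U\in\mathcal G$ and $f,g\ge0$, write
$$f\prec_Ug\quad\text{if}\quad\int_Ef\le\int_{UE}g\quad\text{for every }E\text{ of finite measure}.$$
When $g=Ug$, the layer-cake formula shows that this is the relation of [So, §11].

Fix $\kappa\ge0$ and a Young function $\gamma$. For bounded open $\Omega$ and $f\in L^2_+$, let $u[\Omega,f]$ be the increasing limit of
$$u_0=0,\qquad u_{m+1}=(\kappa-\Delta_\Omega)^{-1}(\gamma(u_m)+f),$$
extended by zero outside $\Omega$. Here $\Delta_\Omega$ is the Dirichlet Laplacian. This limit is the minimal nonnegative solution in $H^1_0(\Omega)$ of $-\Delta u+\kappa u=\gamma(u)+f$, whenever a nonnegative solution exists.

**Theorem 7.** *Let $f,g\in L^2_+$.*

**(i)** *If $U$ is a sweep and $f\prec_Ug$, then $u[\Omega,f]\prec_Uv$, where $v=u[U\Omega,g]$. If also $g=Ug$, then $v=Uv$.*

**(ii)** *For every $U\in\mathcal G$, in particular for $U=T^t$, we have $u[\Omega,f]\prec_Uu[U\Omega,Uf]$. Consequently $\int J(u[\Omega^t,f^t])$ is nondecreasing in $t$ for every Young function $J$.*

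*For Lipschitz $\gamma$, the same statements hold at each time for the Dirichlet problem for $\partial_\tau u-\Delta u+\kappa u=\gamma(u)+f$. The hypotheses and rearrangements then apply both to the initial value and to the source at each time.*

The relation $\prec_U$ is preserved by positive linear combinations and by monotone or dominated limits. From $U(E\cap A)\subset UE\cap UA$ we get $f\prec_UUf$, and also
$$f\prec_Ug\ \Longrightarrow\ \mathbf 1_Af\prec_U\mathbf 1_{UA}g.$$
If $f\prec_Ug$, testing on $E\cap\{f>c\}$ gives $(f-c)_+\prec_U(g-c)_+$. Young functions are positive mixtures of the functions $(\cdot-c)_+$, so $J(f)\prec_UJ(g)$.

We need one more property. Its proof is a continuous version of the symmetric chain decomposition of a rectangle [dBTK].

**Lemma 8.** *If $U$ is a sweep, $f,g\in L^2_+$ and $f\prec_Ug$, then $e^{\tau\Delta}f\prec_Ue^{\tau\Delta}g$.*

*Proof.* Take $U=\Sigma_0$. It commutes with translations orthogonal to $e$, so Gaussian convolution in those directions preserves the relation. The relation also holds on almost every line parallel to $e$. To see this, test on product sets whose last factor is a finite union of rational intervals, and use density.

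It therefore suffices to work on $\mathbb R$. A Gaussian is a mixture of kernels $w=\mathbf 1_{(-\delta,\delta)}$, so we need only show $w*f\prec_Uw*g$.

Given $E$, let $q=q_0$ and $E'=E\cap(-\infty,q)$. Then $|E'|=2q$ and $UE=(-q,q)\cup(E\cap[q,\infty))$. For $z\ge0$ the sweep fixes $(z-\delta,z+\delta)$, so $w*f(z)\le w*g(z)$. It remains to prove
$$\int_{E'}w*f\le\int_{-q}^qw*g.\tag{7}$$

Let $\theta$ be the increasing measure-preserving parametrization of $E'$ by $(-q,q)$. It satisfies $\theta(s)\le s$. The two sides of (7) are the integrals of $f(\theta(s)+h)$ and $g(s+h)$ over the rectangle $(-q,q)\times(-\delta,\delta)$. Partition this rectangle into the L-shaped paths
$$\Gamma_\lambda=\{(s,h):\min(q-s,h+\delta)=\lambda\},\qquad0<\lambda<2\min(q,\delta).$$

Along $\Gamma_\lambda$, the sum $s+h$ traverses $(-\rho,\rho)$ at unit speed, where $\rho=q+\delta-\lambda$. The function $\theta(s)+h$ is strictly increasing along $\Gamma_\lambda$. It carries arclength to Lebesgue measure on a set $E_\lambda\subset(-\infty,\rho)$ of measure $2\rho$. Hence $UE_\lambda=(-\rho,\rho)$, and $\int_{E_\lambda}f\le\int_{-\rho}^\rho g$. Integration in $\lambda$ gives (7). ∎

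*Proof of Theorem 7.* By monotone approximation, we may assume that $\gamma$ is Lipschitz and prove the comparisons for each iterate $u_m$.

(i) Exhaust $\Omega$ by compact sets $K_i\subset\operatorname{int}K_{i+1}$. The representation of the Dirichlet heat semigroup by killed Brownian motion, together with continuity of paths, gives
$$e^{\tau\Delta_\Omega}f=\lim_{i\to\infty}\lim_{N\to\infty}\bigl(\mathbf 1_{K_i}e^{2^{-N}\tau\Delta}\bigr)^{2^N}f.$$
Both limits are monotone and dominated by $e^{\tau\Delta}f$. By Lemma 2, the sets $UK_i$ exhaust $U\Omega$ in the same way. So Lemma 8 gives
$$e^{\tau\Delta_\Omega}f\prec_Ue^{\tau\Delta_{U\Omega}}g.$$
Integrating against $e^{-\kappa\tau}d\tau$ gives the same relation for the resolvents. Induction on $m$ proves the comparison.

If $g=Ug$, apply the comparison to the domain $U\Omega$ with both sources equal to $g$. Since $U^2=U$, we obtain $v\prec_Uv$. A level set $\{v>c\}$ is the unique maximizer of $\int_Ev$ among sets of its measure, so $U$ fixes it. This argument applies to each iterate, and $v=Uv$ follows in the limit.

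(ii) The assertion holds for translations, and for sweeps by (i). It is stable under composition. It remains to treat $S_W$, which we do by induction on $\dim W$.

The proof of Lemma 5 supplies maps $U_j\to S_W$ for which the assertion is already known, with $U_j\varphi\to S_W\varphi$ uniformly for $\varphi\in\mathcal L$. Let $\Omega'\Subset\Omega$ be open. Taking $\varphi=\operatorname{dist}(\cdot,\Omega^c)$ shows that $U_j\Omega'\subset S_W\Omega$ for large $j$. Each iterate is increasing in the domain and $L^2$-continuous in the source. Hence
$$\int_Eu_m[\Omega',f]\le\int_{U_jE}u_m[S_W\Omega,U_jf]\longrightarrow\int_{S_WE}u_m[S_W\Omega,S_Wf].$$
Now let $\Omega'\uparrow\Omega$. Monotonicity in $t$ follows from (1).

For the parabolic problem, use the same arguments with the Picard iterates of Duhamel's formula. ∎

### Scope

For sweeps, part (i) gives the comparison statements of [So, Theorems 11.2 and 11.5], with the convexity of $\gamma$ that is used there. For general $k$, we have proved the comparison for the source $f^t$, and hence for any $g\ge f^t$.

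The literal statement of Theorem 11.2 for general $k$ also asserts $v=v^t$, and this is false. Take $n=k=2$, $T^t=S_2S_1$ and $\gamma=0$. Let $\Omega$ be a long thin centered ellipse with major axis $\mathbb Rv_1$, and let $f=g$ be the indicator of a small centered disc. Then $\{v>0\}=\Omega^t$ is a noncircular ellipse. By Theorem 1(c), it is not fixed by $S_2S_1$.

Similarly, the left continuity in $W^{1,p}$ asserted in [So, Theorem 10.7] cannot hold in general at $t=1$. Burchard [Bu] showed that Schwarz symmetrization cannot be approximated in $W^{1,p}$ by sequences of Steiner symmetrizations.

We do not treat that statement or the supplementary Theorems 11.1, 11.3, 11.4 and 11.6 of [So]. None of them is needed for Theorem 1.
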